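\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lo}{\underline{m}}
\newcommand{\up}{\overline{m}}

\title{Zhang's sandpile model in higher dimensions: uniqueness of the
stationary distribution and the threshold for stabilizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fey-den Boer, Liu and Meester proved that the one-dimensional Zhang sandpile
with additions uniform on $[a,b]$ has a unique stationary distribution. We
prove uniqueness, with exponential convergence in total variation, in every
dimension $d\geq2$. On boxes with sides at least 3, with parallel or random
topplings, it holds whenever $a<1/(2d)$, however small $b-a>0$ is. On arbitrary
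finite sets, with any toppling rule, it holds whenever $(a,b)$ contains the
reciprocal of a multiple of $2d$.

For the infinite-volume model we construct a non-stabilizable ergodic measure
at every density $\rho\geq\frac12$, which answers a question left open by the
same authors, and a non-stabilizable product measure at every density
$\rho>\frac12$. The value $\frac12$ is optimal in both statements.
\end{abstract}

\section{Introduction}

In Zhang's sandpile model \cite{zhang}, each site of a finite set
$\Lambda\subset\Z^d$ carries a real amount of energy. At every time step a
random amount, uniform on $[a,b]\subseteq[0,1]$, is added at a random site. A
site whose energy reaches 1 topples: it is emptied, and each of its $2d$
neighbours receives an equal share. Unlike in the abelian sandpile
\cite{BTW,dhar}, the outcome of an avalanche depends in general on the order of
the topplings, and there is no group structure that identifies the stationary
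distribution. Even its uniqueness requires an argument.

The existing results concern $d=1$, where the order is irrelevant. Fey, Meester,
Quant and Redig \cite{FMQR} proved uniqueness for $a\geq\frac12$, for
$[a,b]=[0,1]$, and for a single site. Fey-den Boer, Liu and Meester \cite{FLM}
extended this to all $0\leq a<b\leq1$. For $d\geq2$ the case $a=0$ is easy,
because any configuration can then be raised close to the maximal one without a
toppling. We know of no earlier result for $d\geq2$ and $a>0$. A variant with
deterministic additions has been studied as a dynamical system, for instance in
\cite{CBK}, where ergodicity is taken as an assumption.

In Section \ref{uniquesection} we prove uniqueness and exponential convergence
on boxes in any dimension $d\geq2$, for all $a<1/(2d)$ and all $b>a$. The number
$1/(2d)$ is the least amount that a toppling passes to a neighbour. For $d=1$
the condition would read $a<\frac12$, which is the range in which \cite{FLM}
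went beyond \cite{FMQR}. If the interval $[a,b]$ is not too narrow, a second
argument treats every finite $\Lambda$ and every toppling rule. We do not settle
the range $a\geq1/(2d)$ for $d\geq2$.

In Section \ref{infinitesection} we turn to the model on $\Z^d$, in which there
are no additions and unstable sites topple at the rings of Poisson clocks. It is
shown in \cite{FLM} that ergodic measures of density $\rho<\frac12$ are
stabilizable, that those of density $\rho\geq1$ are not, and that both
behaviours occur near the two ends of $[\frac12,1)$. We show that both occur on
the whole of $[\frac12,1)$, and that on $(\frac12,1)$ both occur already among
product measures.

\section{Model definition and notation}

Let $\Lambda\subset\Z^d$ be finite and nonempty, and put $D=2d$. A configuration
is a vector $\eta\in[0,\infty)^\Lambda$, and $\eta_x$ is the {\em height} of
$x$. A site is {\em stable} if its height is less than 1, and {\em unstable}
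otherwise. We write $\Omega=[0,1)^\Lambda$, and $\|\cdot\|$ for the maximum
norm. Let $P$ be the $\Lambda\times\Lambda$ matrix with $P(x,y)=1/D$ if $x$ and
$y$ are neighbours, and $P(x,y)=0$ otherwise.

\begin{definition}
For $V\subseteq\Lambda$, the toppling operator is the linear map
$$
T_V\eta=\eta-(I-P)(\eta\one_V).
$$
For $x\in V$, we call $\eta_x$ the mass of the toppling at $x$.
\end{definition}

Thus the sites of $V$ are first emptied, and then each sends a fraction $1/D$ of
its mass to each lattice neighbour. Energy sent out of $\Lambda$ is lost.

\begin{definition}
A toppling rule assigns to each nonempty $U\subseteq\Lambda$ a probability
distribution on the nonempty subsets $V$ of $U$. The parallel rule takes $V=U$.
The Markov rule takes for $V$ a single, uniformly chosen site of $U$.
\end{definition}

The Markov rule gives the order produced by independent Poisson clocks. In an
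{\em avalanche}, as long as the set $U$ of unstable sites is nonempty, we draw
$V$ according to the rule, with fresh randomness, and apply $T_V$. The matrix
$G=(I-P)^{-1}=\sum_{n\geq0}P^n$ has nonnegative entries. With $g=G\one$, the
symmetry of $P$ gives
\begin{equation}\label{potential}
\langle g,T_V\eta\rangle=\langle g,\eta\rangle-\sum_{x\in V}\eta_x ,
\end{equation}
so every avalanche ends.

Fix $0\leq a<b\leq1$ and a toppling rule. The $(\Lambda,[a,b])$ model is the
Markov chain on $\Omega$ whose step consists of adding a uniform amount from
$[a,b]$ at an independent uniform site, and then running the avalanche, if there
is one. We denote its transition kernel by $Q$.

\section{Uniqueness of the stationary distribution}\label{uniquesection}

The coupling in \cite{FLM} uses avalanches that start alternately from the two
ends of the interval and topple every site once. In one dimension, such an
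avalanche leaves the sites high enough to carry the next one. In higher
dimensions this fails, and sites have to be refilled between avalanches. The
number of additions that a site needs is a discontinuous function of its height.
When $b-a$ is small, the randomness of the amounts cannot make up for one
addition more or less. This is the main obstacle to the following theorem.

\begin{theorem}\label{uniquetheorem}
Let $0\leq a<b\leq1$ and $a<1/(2d)$. Assume one of the following.
\begin{enumerate}
\item[(i)] $d\geq2$, $\Lambda=\prod_{i=1}^d\{1,\ldots,N_i\}$ with all
$N_i\geq3$, and the rule is the parallel rule or the Markov rule.
\item[(ii)] $d\geq1$, $\Lambda$ and the rule are arbitrary, and
$a<\frac1{2dk}<b$ for some integer $k\geq1$.
\end{enumerate}
Then the $(\Lambda,[a,b])$ model has a unique stationary distribution $\pi$, and
there are constants $C<\infty$ and $\lambda<1$ such that
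$$
\sup_{\eta\in\Omega}\|Q^t(\eta,\cdot)-\pi\|_{TV}\leq C\lambda^t
\qquad\mbox{for all }t\geq0.
$$
\end{theorem}

Given $a<1/(2d)$, the condition on $[a,b]$ in (ii) holds if $b>1/(2d)$, and also
if $b>2a$. For the latter, with $a>0$, take the largest $k$ such that
$1/(Dk)>a$. Then $1/(Dk)\leq\frac{k+1}{k}a\leq2a$.

We reduce the theorem to two deterministic statements. A {\em path} of length
$n$ from $\eta$ is a sequence of $n$ additions, with amounts in $(a,b)$, each
followed by an avalanche (possibly empty) whose steps have positive probability
under the rule. For compactness, we let paths start from any
$\eta\in[0,1]^\Lambda$. The convention is that a site of initial height 1 counts
as stable until it first receives energy. The two statements are these.

\begin{enumerate}
\item[(A)] There is a configuration $\zeta$ with $\|\zeta\|<1-a$ such that, from
every $\eta\in[0,1]^\Lambda$, there are paths ending arbitrarily close to
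$\zeta$.
\item[(B)] For every $\eta\in\Omega$ and $\epsilon>0$, there are two paths from
$\eta$ whose lengths differ by one and whose endpoints are at distance less than
$\epsilon$.
\end{enumerate}

The next three lemmas are proved in Sections \ref{doeblinsection},
\ref{boxsection} and \ref{generalsection}.

\begin{lemma}\label{doeblinlemma}
If (A) and (B) hold, then there are $T\geq1$, $c>0$ and a probability measure
$\nu$ such that $Q^T(\eta,\cdot)\geq c\nu$ for all $\eta\in\Omega$.
\end{lemma}

\begin{lemma}\label{boxlemma}
In case (i), both (A) and (B) hold.
\end{lemma}

\begin{lemma}\label{generallemma}
In case (ii), both (A) and (B) hold.
\end{lemma}

\noindent{\em Proof of Theorem \ref{uniquetheorem}.}
The lemmas give $Q^T(\eta,\cdot)\geq c\nu$ for all $\eta$. This is Doeblin's
condition. It implies that there is a unique stationary distribution $\pi$, and
that $\|Q^t(\eta,\cdot)-\pi\|_{TV}\leq(1-c)^{\lfloor t/T\rfloor}$ for all $\eta$
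and $t$; see \cite[Chapter 16]{MT}.
\qed

\subsection{Proof of Lemma \ref{doeblinlemma}}\label{doeblinsection}

We first check that the chain can follow any path approximately.

\begin{lemma}\label{robustlemma}
Suppose that a path of length $n$ from $\eta\in[0,1]^\Lambda$ ends in a
relatively open set $O\subseteq\Omega$. Then there are a neighbourhood $W$ of
$\eta$ and $c>0$ such that $Q^n(\xi,O)\geq c$ for all $\xi\in W\cap\Omega$.
\end{lemma}

\begin{proof}
Fix the addition sites and the toppled sets of the path. Every height along the
path is then a linear function of the initial heights and the $n$ amounts, with
nonnegative coefficients. By induction, at each stage a site is of one of three
types:
\begin{enumerate}
\item it has not yet received energy;
\item it has toppled and received nothing since, so its height is identically 0;
\item its height has a positive coefficient on at least one amount.
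\end{enumerate}
Only sites of the third type are ever unstable.

Increase all amounts by a sufficiently small positive number. They remain in
$(a,b)$, and the endpoint remains in $O$. Heights of the third type that were
less than 1 remain so, and those that were at least 1 now exceed 1. These
finitely many strict inequalities survive small changes of the amounts and of
the initial configuration $\xi$. Sites of the first type are stable as long as
$\xi\in\Omega$.

Hence there is an open set of amounts for which, for all $\xi\in\Omega$ near
$\eta$, the unstable sets are those of the path and the endpoint is in $O$. The
probability of choosing such amounts, together with the prescribed sites and
toppled sets, is positive and does not depend on $\xi$.
\end{proof}

\noindent{\em Proof of Lemma \ref{doeblinlemma}.}
Below, $c$ is a positive constant that may change from line to line. Choose
$b'\in(a,b)$ and $0<\gamma<(b'-a)/2$ with $\|\zeta\|+b'+\gamma<1$. Let
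$$
O=\{\xi\in\Omega:\|\xi-\zeta\|<\gamma\},\qquad
B=\prod_{x\in\Lambda}(\zeta_x+a+\gamma,\ \zeta_x+b'-\gamma),
$$
and let $\nu$ be uniform on $B$. From $\xi\in O$, each point of $B$ is reached
by adding an amount from $(a,b')$ once to every site, with no toppling.
Therefore $Q^{|\Lambda|}(\xi,\cdot)\geq c\nu$ for all $\xi\in O$.

By (A), Lemma \ref{robustlemma} and compactness, there are a finite open cover
$(W_i)$ of $[0,1]^\Lambda$ and integers $n_i\geq1$ such that
\begin{equation}\label{cover}
Q^{n_i}(\xi,\cdot)\geq c\nu\qquad\mbox{for all }\xi\in W_i\cap\Omega.
\end{equation}
Apply (B) to a point $\eta\in B$, with $\epsilon$ a Lebesgue number of the
cover. We obtain paths of lengths $n$ and $n+1$ that end in the same $W_i$. By
Lemma \ref{robustlemma}, both $Q^n(\xi,W_i\cap\Omega)$ and
$Q^{n+1}(\xi,W_i\cap\Omega)$ are bounded away from 0 for $\xi$ in a
neighbourhood of $\eta$. This neighbourhood has positive $\nu$-measure. With
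$r=n+n_i$, it follows that $\nu Q^r\geq c\nu$ and $\nu Q^{r+1}\geq c\nu$.

Every $t\geq r^2$ is a nonnegative integer combination of $r$ and $r+1$, so
$\nu Q^t\geq c_t\nu$ with $c_t>0$. Together with \eqref{cover}, this proves the
lemma with $T=r^2+\max_in_i$.
\qed

\subsection{Proof of Lemma \ref{boxlemma}}\label{boxsection}

Fix two amounts $q_0$ and $q$ with
$$
a<q_0<q<\min\{b,1/D\}.
$$
Our paths consist of {\em sweeps}, which start alternately from two opposite
corners of the box. This is the counterpart of the alternation between the two
ends in \cite{FLM}. We first use sweeps to bring all toppling masses into
$[1,1+q]$. We then find one sequence of additions that works for all masses in
this range at once.

The {\em root} of sweep $n$ is $o_n=(1,\ldots,1)$ for odd $n$, and
$o_n=(N_1,\ldots,N_d)$ for even $n$. The {\em level} of $x$ is its
$\ell^1$-distance from $o_n$, and $L=\sum_i(N_i-1)$ is the highest level. Let
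$\Pi_n(x)$ be the set of neighbours of $x$ in $\Lambda$ that are one level
lower. Then $s_n(x)=|\Pi_n(x)|$ is the number of coordinates in which $x$
differs from $o_n$, so $s_n(x)\leq d$. Also, $y\in\Pi_{n+1}(x)$ if and only if
$x\in\Pi_n(y)$. We call $x$ an {\em axis site} of sweep $n$ if $s_n(x)=1$.

In sweep $n$, we first make additions at the sites $x\neq o_n$, and then add at
$o_n$ until it is unstable. The total amount $A_n(x)$ added at $x$ is the
{\em load}, and $h_n(x)$ is the height after loading. Define, level by level,
\begin{equation}\label{mass}
m_n(x)=h_n(x)+\frac1D\sum_{y\in\Pi_n(x)}m_n(y).
\end{equation}
The load at $x\neq o_n$ is {\em admissible} if it leaves $x$ stable and
$m_n(x)\geq1$. If $m_n\geq1$ on $\Pi_n(x)$, then by \eqref{mass} a sufficient
condition is
\begin{equation}\label{window}
1\leq m_n(x)<1+s_n(x)/D.
\end{equation}

\begin{lemma}\label{sweeplemma}
If all loads of sweep $n$ are admissible, then $m_n<2$, and the rule allows an
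avalanche in which each site $x$ topples exactly once, with mass $m_n(x)$. It
ends in the configuration
\begin{equation}\label{endconf}
x\mapsto\frac1D\sum_{y\in\Pi_{n+1}(x)}m_n(y).
\end{equation}
\end{lemma}

\begin{proof}
We have $m_n(o_n)<2$, and $h_n\leq1$ elsewhere. Since $s_n\leq d$, induction in
\eqref{mass} gives $m_n<2$.

Suppose that the levels below $l$ have toppled, in increasing order. A site $x$
of level $l$ then has height $m_n(x)\geq1$. Higher levels have received nothing
in this avalanche. A site of lower level has received, since it toppled, at most
$d$ shares of size less than $2/D$, so it is stable. Hence the unstable sites
are exactly those of level $l$, and the parallel rule topples them next. The
Markov rule, with positive probability, topples them one after another. This has
the same effect, because no two of them are neighbours. At the end, each site
holds the shares from its neighbours one level higher, which is \eqref{endconf}.
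\end{proof}

For $n\geq2$ we therefore have
\begin{equation}\label{height}
h_n(x)=A_n(x)+\frac1D\sum_{y\in\Pi_n(x)}m_{n-1}(y).
\end{equation}
Equations \eqref{mass} and \eqref{height} form a monotone affine recursion for
the masses. The next lemma shows that it is a contraction.

\begin{lemma}\label{decaylemma}
Let $v,w:\Lambda\to[0,\infty)$ satisfy
$w(x)\leq\frac1D\sum_{y\in\Pi_n(x)}(v(y)+w(y))$ for all $x$. Then
$\|w\|\leq(1-2^{-L})\|v\|$.
\end{lemma}

\begin{proof}
We have $w(o_n)=0$. Since $s_n/D\leq\frac12$, induction gives
$w\leq(1-2^{-l})\|v\|$ on level $l$.
\end{proof}

By {\em minimal loading} with an amount $u<1/D$ we mean the following. At the
root we add $u$ until it is unstable. At the other sites, level by level, we
take $A_n(x)=ku$ with the least integer $k\geq0$ for which $m_n(x)\geq1$. If
$k\geq1$, then $m_n(x)<1+u$ and \eqref{window} holds. If $k=0$, the site remains
stable. So minimal loading is admissible, starting from any
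$\eta\in[0,1]^\Lambda$.

Under minimal loading, for $n\geq2$, the positive part $(m_n-1-u)^+$ vanishes
wherever the load is positive. Where the load is zero, $m_n(x)$ is $1/D$ times a
sum of at most $D$ masses. Thus Lemma \ref{decaylemma} applies and gives
\begin{equation}\label{cooling}
\|(m_n-1-u)^+\|\leq(1-2^{-L})\,\|(m_{n-1}-1-u)^+\|.
\end{equation}
Take $u=q_0$. Since $q_0<q$ and $m_1<2$, there is an odd $n_0\geq3$, independent
of $\eta$, such that minimal loading with amount $q_0$ yields
\begin{equation}\label{cooled}
1\leq m_n\leq1+q\qquad\mbox{for all }n\geq n_0-1.
\end{equation}

Minimal loads depend on the initial configuration, so we now switch to loads
that do not. The difficulty lies at the axis sites, where the interval in
\eqref{window} may be barely longer than $q$. We deal with it by making an extra
addition one sweep earlier.

Let $z=(2,2,1,\ldots,1)$, so that $s_{n_0}(z)=2$. Let $J$ consist of all pairs
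$(n_0-1,x)$, and of the pairs $(n_0,x)$ with $s_{n_0}(x)\leq1$ or $x=z$. Note
that if $(n_0,x)\in J$ and $y\in\Pi_{n_0}(x)$, then $(n_0,y)\in J$. We call the
pairs $(n,x)\notin J$ with $n\geq n_0$ the {\em later pairs}. Once loads are
chosen for them, \eqref{mass} and \eqref{height} extend any function $m$ on $J$
to the later pairs.

\begin{lemma}\label{commonlemma}
Let $\lo$ and $\up$ be functions on $J$ with $1\leq\lo\leq\up\leq\lo+q$. Assume
that $\up_{n_0}(z)\leq1+2q$, and that $\up\leq1+q$ on the rest of $J$. Then
there are loads for the later pairs, all of them nonnegative integer multiples
of $q$, with the following properties.
\begin{enumerate}
\item The load at each root is $\lceil1/q\rceil q$. For every $m$ with
$\lo\leq m\leq\up$ on $J$, we have $m_n(x)\geq1$ and $h_n(x)<1$ at all later
pairs with $x\neq o_n$.
\item $\|\up_n-\lo_n\|\to0$ and $\limsup_n\|\lo_n\|\leq1+q$.
\end{enumerate}
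\end{lemma}

\begin{proof}
Put
$$
j=\Big\lfloor\frac{1-2/D}{q}\Big\rfloor,\qquad
\alpha=D(1-jq)-1,\qquad \beta=D(1-(j+1)q).
$$
Then $\alpha\geq1$ and $\beta-\alpha=1-Dq>0$. Let $Y_n$ be the union of the sets
$\Pi_{n+1}(x)$ over the axis sites $x$ of sweep $n+1$. A site $y\in Y_n$ agrees
with $o_{n+1}$ in at least $d-1$ coordinates, and it differs from $o_n$ in all
coordinates. Hence $s_n(y)=d$. Also $z\notin Y_{n_0}$, because all $N_i\geq3$.
So $(n,y)$ is a later pair whenever $n\geq n_0$ and $y\in Y_n$.

\medskip\noindent
{\em Choice of the loads.} Go through the later pairs in order of $n$, and then
of level. Put $A_n(x)=kq$, where $k\geq0$ is the least integer for which
$\lo_n(x)\geq1$. At a root this gives $k=\lceil1/q\rceil$. For $x\in Y_n$ it
gives $k=0$, since $s_n(x)=d$. We make one exception. If $x\in Y_n$, and the
values obtained with $k=0$ satisfy
\begin{equation}\label{boost}
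\lo_n(x)<\alpha\quad\mbox{and}\quad\up_n(x)\geq\beta,
\end{equation}
then we take $k=1$ and call this a {\em boost}.

The difference $\up-\lo$ obeys the recursion with zero loads. It therefore stays
in $[0,q]$, and it is at most $2q/D$ at the axis sites of sweeps $n>n_0$. After
a boost, $\lo_n(x)\geq\beta>\alpha$. Hence, for all $n\geq n_0$ and $y\in Y_n$,
\begin{equation}\label{alternative}
\lo_n(y)\geq\alpha\quad\mbox{or}\quad\up_n(y)<\beta.
\end{equation}

\medskip\noindent
{\em An upper bound on the masses.} A positive load that is not a boost gives
$\lo_n(x)<1+q$, hence $\up_n(x)<1+2q$. A boost gives $\up_n(x)<\alpha+2q$. With
a zero load, $\up_n(x)$ does not exceed the largest earlier value of $\up$.
Consequently $\up\leq\alpha+2q$ everywhere, and $\up\leq1+2q$ before the first
boost. If there is a first boost, then \eqref{boost} gives
$\alpha<\beta\leq1+2q$. In either case,
\begin{equation}\label{heat}
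\up\leq\alpha+2q\quad\mbox{and}\quad\up<1+4q<2.
\end{equation}

\medskip\noindent
{\em Proof of 1.} We have $\lo\geq1$ by construction. By monotonicity, it
remains to show that $\overline h_n(x)<1$ at the later pairs with $x\neq o_n$,
where $\overline h$ is given by \eqref{height} with $m=\up$. For a zero load
this follows from $\up<2$. For a positive load there are three cases.

First let $s_n(x)\geq2$, with no boost. Then $\up_n(x)<1+2q<1+2/D$, and
\eqref{window} applies.

Next let $x$ be an axis site, with $\Pi_n(x)=\{y\}$. Then $n>n_0$ and
$y\in Y_{n-1}$, so \eqref{alternative} is available. If
$\lo_{n-1}(y)\geq\alpha$, a load $jq$ would give
$\lo_n(x)\geq(\alpha+1)/D+jq=1$. Hence $k\leq j$, and
$$
\overline h_n(x)<2/D+jq\leq1.
$$
If instead $\up_{n-1}(y)<\beta$, note that a load $(j+1)q$ would give
$\lo_n(x)\geq2/D+(j+1)q>1$. Hence $k\leq j+1$, and
$$
\overline h_n(x)<\beta/D+(j+1)q=1.
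$$

Finally, suppose that there is a boost at $(n,x)$. If $d\geq3$, then $q<\frac16$
and \eqref{heat} gives
$$
\overline h_n(x)<\tfrac12(1+4q)+q<1.
$$
Let $d=2$. From \eqref{boost} we get $q>\beta-\alpha=1-4q$, so
$\frac15<q<\frac14$. Then $j=2$ and $\alpha=3-8q$, and \eqref{heat} gives
$\up\leq3-6q$. Since $x\in Y_n$, one of the two sites in $\Pi_n(x)$, say $x'$,
is an axis site of sweep $n+1$, and hence of sweep $n-1$.

We claim that $\up_{n-1}(x')\leq1+\frac32q$. If $(n-1,x')\in J$, this holds by
assumption. Otherwise the load at $(n-1,x')$ is positive, since a zero load
would give a mass below $4/D=1$. It is not a boost, so $\lo_{n-1}(x')<1+q$. The
difference at this pair is at most $q/2$, and the claim follows. Therefore
$$
\overline h_n(x)\leq\tfrac14\big(1+\tfrac32q+3-6q\big)+q=1-\tfrac18q<1.
$$

\medskip\noindent
{\em Proof of 2.} For $n>n_0$, Lemma \ref{decaylemma} applies to the difference,
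so $\|\up_n-\lo_n\|\to0$. A boost requires a difference larger than
$\beta-\alpha>0$, so there are only finitely many boosts. From then on $\lo$
follows minimal loading with amount $q$, and \eqref{cooling} gives
$\limsup_n\|\lo_n\|\leq1+q$.
\end{proof}

\noindent{\em Proof of Lemma \ref{boxlemma}.}
For (A), apply Lemma \ref{commonlemma} with $\lo\equiv1$ and $\up\equiv1+q$ on
$J$. Let $\zeta$ be an accumulation point, as $n\to\infty$, of the
configurations \eqref{endconf} formed with $\lo_n$. Then
$\|\zeta\|\leq(1+q)/2<\frac34<1-a$, and $\zeta$ does not depend on any initial
configuration.

Given $\eta\in[0,1]^\Lambda$, use minimal loading with amount $q_0$ in the
sweeps before $n_0$ and at the pairs $(n_0,x)\in J$. At the later pairs, use the
loads of Lemma \ref{commonlemma}. By \eqref{cooled}, the masses on $J$ lie
between $\lo$ and $\up$. All loads are therefore admissible, and Lemma
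\ref{sweeplemma} shows that we obtain a path. Its masses satisfy
$\lo_n\leq m_n\leq\up_n$, so it comes arbitrarily close to $\zeta$.

For (B), start from $\eta$ in the same way, but now let $\lo$ be the actual
masses on $J$. Let $\up$ be the masses on $J$ obtained by making one extra
addition of $q$ at $z$ in sweep $n_0$. This changes only the value at $(n_0,z)$,
which becomes at most $1+2q<1+2/D$. The extra addition is thus admissible by
\eqref{window}. Continue both paths with the loads that Lemma \ref{commonlemma}
provides for this $\lo$ and $\up$. After each sweep $n\geq n_0$, their lengths
differ by exactly one, and the distance between their endpoints tends to 0.
\qed

\subsection{Proof of Lemma \ref{generallemma}}\label{generalsection}

In a general domain we have no explicit description of the avalanches. Instead,
we make all sites topple repeatedly while adding as little energy as possible. A
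mass balance then forces the toppling masses to converge to 1. The procedure is
modelled on Dhar's burning algorithm \cite{dhar}. Bounding heights from below by
means of last toppling times is an idea taken from \cite{FLM}.

Let $q=1/(Dk)\in(a,b)$, and let $\kappa=(I-P)\one$. Thus $D\kappa_x$ is the
number of neighbours of $x$ outside $\Lambda$, and $\kappa_x$, $1/D$ and 1 are
all integer multiples of $q$.

From $\eta\in[0,1]^\Lambda$ we build an infinite path in {\em rounds}
$r=0,1,2,\ldots$. In each round we go through a list of all sites. If the
current site has not yet toppled in this round, we add $q$ to it repeatedly
until it topples. Avalanches run in any way allowed by the rule. The list for
round 0 is arbitrary. For $r\geq1$, we list the sites by the time of their last
toppling before round $r$, oldest first, breaking ties arbitrarily.

\begin{lemma}\label{roundlemma}
For every $\epsilon>0$ and all sufficiently large $r$, each site topples exactly
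once in round $r$, with mass in $[1,1+\epsilon]$.
\end{lemma}

\begin{proof}
Let $r\geq1$, and suppose that $x$ has not toppled in round $r$ when its turn
comes. The sites earlier in the list have toppled in this round. Each site later
in the list has toppled after, or at the same time as, the last toppling of $x$.
So, since it was last emptied, $x$ has received at least $1/D$ from each
neighbour in $\Lambda$, and its height is at least $1-\kappa_x$. As $\kappa_x$
is a multiple of $q$, the total amount added at $x$ in round $r$ is at most
$\kappa_x$.

Let $E_r(x)$ be the sum of the masses of the topplings at $x$ in round $r$, so
that $E_r\geq\one$. Let $A$ be the vector of amounts added in rounds
$1,\ldots,R$. Let $\xi$ and $\xi'$ be the configurations before and after these
rounds. Then $\xi'=\xi+A-(I-P)\sum_{r=1}^RE_r$ and $A\leq R\kappa$, so
$$
(I-P)\sum_{r=1}^R(E_r-\one)=\xi-\xi'+A-R\kappa\leq\one.
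$$
Multiplying by the nonnegative matrix $G$ gives
$\sum_{r=1}^R(E_r-\one)\leq g$ for every $R$. The terms are nonnegative, so
$E_r\to\one$. Since every toppling has mass at least 1, the lemma follows.
\end{proof}

\noindent{\em Proof of Lemma \ref{generallemma}.}
Fix $q'\in(a,q)$ and $0<\epsilon<(q-q')/2$. Consider any moment of a
sufficiently late round, possibly during an avalanche. By Lemma
\ref{roundlemma}, the height of a site is a sum of additions of size $q$ and of
at most $2D$ shares, each in $[1/D,(1+\epsilon)/D]$. Hence
\begin{equation}\label{lattice}
\mbox{all heights lie in }q\Z+[0,2\epsilon],\mbox{ and stable heights are at
most }1-q+2\epsilon.
\end{equation}

At the end of such a round, further additions of $q$ bring every height into
$[1-q,1-q+2\epsilon]$, without a toppling. Since $\epsilon$ can be arbitrarily
small, (A) holds with $\zeta\equiv1-q<1-a$.

For (B), form a second path by inserting one addition of $q'$, at any site, at
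the end of a late round. After that, copy the additions and the toppled sets of
the first path. The difference $v$ between the two configurations evolves by the
maps $T_V$, so $v\geq0$ and $\sum_xv_x\leq q'$ at all times. By \eqref{lattice}
and the choice of $\epsilon$, the two paths always have the same unstable sites.
The copy is therefore a legitimate path.

In each subsequent round every site $x$ topples, and $v_x$ does not decrease
before it does. By \eqref{potential}, the round lowers $\langle g,v\rangle$ by
at least $\sum_xv_x\geq\langle g,v\rangle/\|g\|$, with $v$ taken at the start of
the round. So $v\to0$, which proves (B).
\qed

\medskip\noindent
{\bf Remark} The statement one would most like is uniqueness for all
$0\leq a<b\leq1$ in every dimension, and we have neither a proof nor a
counterexample. When $a>1/(2d)$, a site with height in $[1-a,1-\frac1{2d})$
cannot be loaded without toppling, and a neighbour's toppling need not make it
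unstable. Such a site can block the first sweep. For general domains or general
rules, intervals that fail the condition in (ii) also remain open.

\section{Zhang's sandpile in infinite volume}\label{infinitesection}
\subsection{Definitions and main results}

Let $d\geq1$ and $\eta\in[0,\infty)^{\Z^d}$. In the {\em Markov toppling
process} of \cite{FLM}, the sites carry independent Poisson clocks of rate 1. A
site topples when its clock rings, provided that its height is at least 1. As
before, it is then emptied and each neighbour receives a fraction $1/(2d)$ of
its mass.

\begin{definition}
A configuration is stabilizable if, almost surely, every site topples finitely
often. A probability measure $\mu$ is stabilizable if $\mu$-almost every
configuration is. The density of a translation-invariant measure $\mu$ is
$\rho=\mathbb{E}_\mu(\eta_0)$.
\end{definition}

It is proved in \cite{FLM} that an ergodic translation-invariant measure is
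stabilizable if $\rho<\frac12$, and is not stabilizable if $1\leq\rho<\infty$.
Constant configurations give stabilizable product measures at every $\rho<1$.
Non-stabilizable ergodic measures are constructed in \cite{FLM} for
$$
\frac12\leq\rho<\frac d{2d-1}\qquad\mbox{and}\qquad\frac{2d-1}{2d}<\rho<1,
$$
and the densities in between are left open there. This gap is
$[\frac23,\frac34]$ for $d=2$, and it fills out $(\frac12,1)$ as $d\to\infty$.
The related growth model with a single source on a constant background is
studied in \cite{FL}.

\begin{theorem}\label{infinitetheorem}
Let $d\geq1$.
\begin{enumerate}
\item For every $\rho\geq\frac12$, there is an ergodic translation-invariant
measure of density $\rho$ that is not stabilizable.
\item Let $\mu$ be a translation-invariant product measure with
$\mu(\eta_0\geq\frac12)=1$. Then $\mu$ is stabilizable if and only if
$\mu(\eta_0<1)=1$. In particular, for every $\rho>\frac12$ there is a product
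measure of density $\rho$ that is not stabilizable.
\end{enumerate}
\end{theorem}

Combined with \cite{FLM}, part 1 completes the classification by density. All
ergodic measures are stabilizable for $\rho<\frac12$, none is for $\rho\geq1$,
and both behaviours occur at every $\rho\in[\frac12,1)$. Part 2 shows that
independence does not raise the lower threshold.

\medskip\noindent
{\bf Remark} We do not know whether a product measure of density exactly
$\frac12$ can fail to be stabilizable.

\section{Proofs for the infinite-volume sandpile}

We carry over two ideas from the abelian sandpile. The first is that a
configuration cannot stabilize once every site has toppled. This was proved by
Fey, Meester and Redig \cite[Theorem 2.8]{FMR}, using backward chains of
topplings. The second is a comparison with bootstrap percolation. Bou-Rabee
\cite{BR}, strengthening a result of Fey, Levine and Peres \cite{FLP}, used it to
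show that i.i.d.\ abelian backgrounds with at least $d$ grains per site, and
$2d-1$ grains with positive probability, are explosive. As we now show, neither
idea needs the abelian property.

\begin{lemma}\label{oncelemma}
For any initial configuration, almost surely, if every site topples at least
once, then every site topples infinitely often.
\end{lemma}

\begin{proof}
Almost surely, all clocks ring at arbitrarily late times, and no two ring
together. In particular, every unstable site eventually topples. If one site
topples infinitely often, then its neighbours receive an unbounded amount of
energy and do so as well. Hence all sites do.

Suppose instead that every site $x$ has a last toppling time $t_x$. If $t_y>t_x$
for all $2d$ neighbours $y$ of $x$, then $x$ receives energy at least 1 after
time $t_x$ and topples again, which is impossible. So every site has a neighbour
with an earlier last toppling time. This produces an infinite self-avoiding path
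$x_1,x_2,\ldots$ along which the clocks ring at decreasing times.

For fixed $x_1$ and $T$, the expected number of such sequences of $n$ sites and
$n$ rings in $[0,T]$ is at most $(2d)^{n-1}T^n/n!$, which tends to 0. Taking a
union over $x_1\in\Z^d$ and integers $T$, we see that almost surely there is no
such infinite path.
\end{proof}

\begin{lemma}\label{closurelemma}
Given $\eta$, let $S_0=\emptyset$ and
$$
S_{n+1}=S_n\cup\Big\{x:\ \eta_x+\frac{|\{y\in S_n:|y-x|=1\}|}{2d}\geq1\Big\}.
$$
If $\bigcup_nS_n=\Z^d$, then almost surely every site topples infinitely often.
\end{lemma}

\begin{proof}
We show by induction that every site of $S_n$ topples. Let
$x\in S_{n+1}\setminus S_n$. If $x$ never toppled, it would keep its initial
height and collect at least $1/(2d)$ from each neighbour in $S_n$. It would then
become unstable, and topple after all. So every site topples, and Lemma
\ref{oncelemma} applies.
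\end{proof}

For product measures we use the following theorem of Schonmann
\cite{schonmann}, which for $d=2$ is due to van Enter \cite{vanenter}. Occupy
the sites of $\Z^d$ independently with probability $p>0$. Then repeatedly occupy
every site that has at least $d$ occupied neighbours. Almost surely, every site
is eventually occupied.

\medskip\noindent{\em Proof of Theorem \ref{infinitetheorem}.}
For part 1 we take the checkerboard measure of \cite{FLM}, now for all
$\rho\geq\frac12$. Choose one of the two parity classes of $\Z^d$ with equal
probability. Give its sites height $2\rho$, and all other sites height 0. This
measure is translation-invariant and ergodic, and has density $\rho$. The set
$S_1$ is the chosen class, and $S_2=\Z^d$. By Lemma \ref{closurelemma}, the
measure is not stabilizable.

For part 2, if $\mu(\eta_0<1)=1$, then nothing topples. Otherwise, the sites
belong to $S_1=\{x:\eta_x\geq1\}$ independently with probability $p>0$. All
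heights are at least $\frac12$, so a site with $d$ neighbours in $S_n$ belongs
to $S_{n+1}$. By Schonmann's theorem, $\bigcup_nS_n=\Z^d$ almost surely, and
Lemma \ref{closurelemma} shows that $\mu$ is not stabilizable.

To obtain a given density $\rho\in(\frac12,1)$, take independent heights equal
to 1 with probability $2\rho-1$, and to $\frac12$ otherwise. For $\rho\geq1$,
take the constant height $\rho$.
\qed

\medskip\noindent
{\bf Remark} Theorem \ref{infinitetheorem} also holds for parallel topplings.
The last toppling times are then positive integers. A site at which this time is
smallest would receive a share from all $2d$ neighbours after it is last
emptied, which proves Lemma \ref{oncelemma}. The rest of the argument is
unchanged.

\end{document}
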